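\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator*{\av}{av}

\begin{document}

\title{Stability of product decompositions of metric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that two decompositions of a metric space as a direct product,
valid only up to an additive error, have a common refinement up to a
universal error, unless all asymptotic cones split off a line. For
bounded spaces, common factors can be cancelled and roots can be
extracted with H\"older control of the Gromov--Hausdorff distance. The
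constants do not depend on the spaces.
\end{abstract}

\maketitle

\section{Introduction}
An \emph{$\eps$-isometry} between metric spaces $X$ and $X'$ is a
relation $x\sim x'$ which involves every point of both spaces and
satisfies $|d(x,y)-d(x',y')|\le\eps$ whenever $x\sim x'$ and $y\sim y'$.
The Gromov--Hausdorff distance $d_{GH}(X,X')$ is half the infimum of
such $\eps$.

Consider an $\eps$-isometry between direct products $X=Y_1\times Y_2$
and $X'=Y_1'\times Y_2'$, and fix base points $o\sim o'$. Let
$p_1,p_2:X\to X$ be the projections onto the fibers through $o$. Let
$q_1,q_2:X\to X$ be the projections onto the fibers through $o'$,
carried over to $X$ by the relation. For $\eps=0$, the two
decompositions have a common refinement exactly when these projections
commute. In general, we set
$$\kappa(r):=\sup\{\,d(p_iq_jx,\,q_jp_ix)\;:\;d(o,x)\le r,\ \ i,j\in\{1,2\}\,\}\,.$$
Our main result is the following dichotomy:

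\begin{thm}\label{thm: main}
There is a universal constant $K$ such that, for any $\eps$-isometry
between products of metric spaces, exactly one of the following holds.
\begin{enumerate}
\item For all $r\ge\eps$, we have $\kappa(r)\le K\sqrt{\eps r}$. On the
ball of radius $r$, the four maps $p_iq_j$ refine both decompositions up
to an error $K\eps r$ in the squared distances.
\item We have $\liminf_{r\to\infty}\kappa(r)/r>0$, and every asymptotic
cone of $X$ contains a splitting line.
\end{enumerate}
\end{thm}

A \emph{splitting line} is a fiber $\R\times\{y\}$ of a decomposition
$\R\times Y$, and an \emph{asymptotic cone} is an ultralimit of the
spaces $(X,d/r_k,o)$ with $r_k\to\infty$. The refinement in (1) is
spelled out in Proposition \ref{prop: refine}. The spaces need not be
complete, geodesic or finite-dimensional. A generic rotation of the
plane is an example of (2). The square root in (1) is optimal, see
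Subsection \ref{sub: heis}.

In two cases the error is bounded on the whole space. We say that
\emph{geodesics extend} in $X$ if, for all $u,w\in X$, some geodesic ray
starts at $u$ and passes through $w$.

\begin{thm}\label{thm: refine}
Let $X=Y_1\times Y_2$ and $X'=Y'_1\times Y'_2$ be $\eps$-isometric. In
each of the following cases there are metric spaces $Z_{ij}$ with
$$d_{GH}(Y_i,Z_{i1}\times Z_{i2})\le E\quad\text{and}\quad
d_{GH}(Y'_j,Z_{1j}\times Z_{2j})\le E\,,$$
where $K$ is a universal constant.
\begin{enumerate}
\item $X$ and $X'$ have diameter at most $D$, and $E=K\sqrt{\eps D}$.
\item Geodesics extend in $X$, some asymptotic cone of $X$ contains no
splitting line, and $E=K\eps$.
\end{enumerate}
\end{thm}

Ulam asked whether a metric space is determined by its square,
\cite{Ulam}. For bounded spaces, this question and the cancellation
problem have positive answers in a uniformly stable form:

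\begin{thm}\label{thm: ulam}
Let $Y,Y',Z$ be bounded metric spaces.
\begin{enumerate}
\item If $Y\times Z$ and $Y'\times Z$ have diameter at most $D$, then
$$d_{GH}(Y,Y')^2\le 9\,D\cdot d_{GH}(Y\times Z,Y'\times Z)\,.$$
\item For each $n$, there are $K_n,\gamma_n>0$ depending only on $n$
such that, if $Y$ and $Y'$ have diameter at most $1$, then
$$d_{GH}(Y,Y')\le K_n\cdot d_{GH}(Y^n,Y'^{\,n})^{\gamma_n}\,.$$
\end{enumerate}
\end{thm}

The exponent in (1) is optimal, see Subsection \ref{sub: chain}.

Finally, the Hilbert space factor of Foertsch, Lytchak and Soultanis
\cite{FLS} is stable with a linear bound:

\begin{thm}\label{thm: hilbert}
Let $H,H'$ be Hilbert spaces. Let $Y,Y'$ be metric spaces whose
asymptotic cones, for some common choice of scales and ultrafilter,
contain no splitting lines. Given an $\eps$-isometry between $H\times Y$
and $H'\times Y'$, there is an affine isometry $U$ of $H$ onto $H'$ with
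$|h'-Uh|\le K\eps$ whenever $(h,y)\sim(h',y')$. Here $K$ is universal.
Moreover, $d_{GH}(Y,Y')\le\frac52\eps$.
\end{thm}

Not every part of the exact theory is stable in this sense. Isometries
of a product of compact irreducible spaces act factor by factor. In
Subsection \ref{sub: many} we construct such products of diameter $1$
with $\eps$-isometries, for arbitrarily small $\eps$, at distance at
least $\frac12$ from all maps acting factor by factor.

The exact theory goes back to de Rham \cite{rham}. It was extended to
geodesic spaces of finite affine rank in \cite{FL}, and the Hilbert space
factor of complete spaces was found in \cite{FLS}. Recently, Lytchak
\cite{Lyt} proved that common refinements exist in all bounded spaces
and in all complete spaces without splitting lines. He answered Ulam's
question positively for proper spaces and negatively for complete ones;
non-complete counterexamples were known from \cite{four}. Ishiki
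\cite{Ish} proved cancellation and uniqueness of roots for a wider class
of products of compact spaces.

By compactness, these results give non-explicit versions of Theorem
\ref{thm: ulam} within any precompact family of spaces. The estimates
above need no such restriction. For $\eps=0$ and bounded spaces, Theorem
\ref{thm: main} reduces to Lytchak's refinement theorem. For compact
spaces at distance zero, Theorem \ref{thm: ulam} reduces to the known
cancellation law and uniqueness of roots.

If $Y$ and $Y'$ are points, Theorem \ref{thm: hilbert} is the theorem of
Hyers and Ulam \cite{HU}, \cite{SV}, which enters its proof. Under
geometric assumptions on the factors, even quasi-isometries preserve
product decompositions, \cite{KKL}.

From \cite{Lyt} we take the linearization by scalar products, which goes
back to \cite{Sch}, and the idea that a non-trivial composition
$p_1q_1p_2$ should produce a line. Here we realize this composition by an
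explicit approximate translation of $X$ and follow its orbits to larger
scales. The proof of cancellation does not use refinements. It is an
averaging argument, related in spirit to the cancellation law for convex
sets, \cite{Rad}.

Two points remain open. We do not know the best exponents $\gamma_n$.
Nor do we know whether, in the second case of Theorem \ref{thm: main},
the space $X$ itself splits off a line up to a bounded error.

\section{Notation}\label{sec: notation}
\subsection{Scalar products}
Spaces are non-empty, and products carry the $\ell^2$-metric. In a space
with base point $o$, we write $|x|=d(o,x)$, denote by $B_r$ the closed
ball of radius $r$ around $o$, and set
$$\la x,y\ra:=\tfrac12\big(|x|^2+|y|^2-d^2(x,y)\big)\,.$$
We extend this pairing bilinearly to formal sums of points. Then
\begin{equation}\label{eq: basic}
\la o,x\ra=0\,,\quad \la x-y,x-y\ra=d^2(x,y)\,,\quad
|\la x,y\ra|\le|x|\cdot|y|\,.
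\end{equation}

In a product $Y_1\times Y_2$, let $x\diamond y$ be the point with the
first coordinate of $x$ and the second coordinate of $y$. Thus
$p_1x=x\diamond o$, $p_2x=o\diamond x$, and
\begin{equation}\label{eq: exact}
\begin{gathered}
\la x\diamond y,z\ra=\la p_1x,z\ra+\la p_2y,z\ra\,,\\
\la p_ix,z\ra=\la p_ix,p_iz\ra=\la x,p_iz\ra\,.
\end{gathered}
\end{equation}

\subsection{Errors}
Let $\eta(r)=ar+b$ with $a,b\ge0$. Consider a relation between $X$ and
$X'$ which involves all points and satisfies $o\sim o'$. We say that it
has \emph{error} $\eta$ if
$$|d^2(x,y)-d^2(x',y')|\le\eta(r)$$
whenever $x,y\in B_r$, $x\sim x'$ and $y\sim y'$. An $\eps$-isometry has
error $4\eps r+\eps^2$. For bounded spaces we will use constant errors.

Note that $\eta(\lambda r)\le\lambda\eta(r)$ for $\lambda\ge1$. We call
$r>0$ \emph{large} if $2\eta(r)\le r^2$; all bigger radii are then large
as well. If $r$ is large and $x\sim x'$, then $|x|\le r$ implies
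$|x'|\le2r$, and $|x'|\le r$ implies $|x|\le2r$.

From now on, up to Corollary \ref{cor: bounded}, we fix a relation with
error $\eta$ between $X=Y_1\times Y_2$ and $X'=Y_1'\times Y_2'$. Choose
maps $f:X\to X'$ and $g:X'\to X$ preserving the base points, with
$x\sim fx$ and $gx'\sim x'$. Denote by $q_j'$ the projections of $X'$
onto the fibers through $o'$, and set
$$q_j:=g\circ q_j'\circ f\,,\qquad x*y:=g(fx\diamond fy)\,.$$

The letter $K$ denotes universal constants, which may change from line
to line. Given a large radius $r$, we write $s\approx t$ if
$|s-t|\le K\eta(r)$. Each of our operations sends points of $B_r$ into
$B_{Kr}$, and $\eta(Kr)\le K\eta(r)$. Hence the rules below also apply
to points obtained from $B_r$ by a bounded number of operations.

Let $x,y,z\in B_r$ be related to $x',y',z'$. Then
$\la x,z\ra\approx\la x',z'\ra$. In particular, two points related to the
same point have almost the same scalar products with all others.
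Therefore,
$$\la q_jx,z\ra\approx\la q_j'fx,z'\ra=\la fx,q_j'z'\ra\approx
\la x',q_j'z'\ra=\la q_j'x',z'\ra\,.$$
Thus \eqref{eq: exact}, applied in $X'$, yields
\begin{equation}\label{eq: approx}
\begin{gathered}
\la x*y,z\ra\approx\la q_1x,z\ra+\la q_2y,z\ra\,,\qquad
\la q_jx,z\ra\approx\la x,q_jz\ra\,,\\
\la x,z\ra\approx\la q_1x,z\ra+\la q_2x,z\ra\,,
\end{gathered}
\end{equation}
and, for $x_1,x_2\in B_r$,
\begin{equation}\label{eq: approx2}
\la q_j(x_1*x_2),z\ra\approx\la q_jx_j,z\ra\,,\qquad
d^2(q_jx,q_jy)\approx d^2(q_j'x',q_j'y')\,.
\end{equation}

\section{Main observation}
\subsection{Translations}
Set $\alpha:=p_1q_1p_2$ and $\alpha^*:=p_2q_1p_1$. Exchanging $Y_1$ and
$Y_2$ exchanges these maps, so everything we prove for $\alpha$ also
holds for $\alpha^*$. For large $r$ and $y,z\in B_r$, we have
\begin{equation}\label{eq: adjoint}
\la\alpha y,z\ra\approx\la y,\alpha^*z\ra\,,\qquad|\alpha y|\le\kappa(r)\,.
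\end{equation}
The inequality holds because $q_1p_1(p_2y)=o$.

The following self-map of $X$ behaves like the translation by $\alpha y$:
$$T_y(x):=\big((x\diamond y)*p_1x\big)\diamond x\,.$$

\begin{lem}\label{lem: translation}
For large $r$ and $x,y,z\in B_r$, we have $T_yx\in B_{Kr}$ and
$$\la T_yx,z\ra\approx\la x,z\ra+\la\alpha y,z\ra\,.$$
\end{lem}

\begin{proof}
Only the formula needs a proof. By \eqref{eq: exact},
$$\la T_yx,z\ra=\la(x\diamond y)*p_1x,\,p_1z\ra+\la x,p_2z\ra\,.$$
By \eqref{eq: approx} and \eqref{eq: exact}, the first summand is
\begin{align*}
&\approx\la x\diamond y,q_1p_1z\ra+\la p_1x,q_2p_1z\ra\\
&=\la p_1x,q_1p_1z\ra+\la p_1x,q_2p_1z\ra+\la p_2y,q_1p_1z\ra\\
&\approx\la x,p_1z\ra+\la\alpha y,z\ra\,.
\end{align*}
Since $\la x,p_1z\ra+\la x,p_2z\ra=\la x,z\ra$, the claim follows.
\end{proof}

\subsection{Orbits}
Iterating $T_y$, we find distant points whose scalar product with
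$\alpha y$ is proportionally large. The first estimate below loses a
constant factor. The second one is almost sharp, but it requires
$\alpha y$ to be long.

\begin{lem}\label{lem: orbit}
There is a universal constant $C\ge1$ with the following property. Let
$s$ be large, $y\in B_s$ and $v=\alpha y$.
\begin{enumerate}
\item If $0<r\le s$, $z\in B_r$ and $\la v,z\ra>C\eta(s)$, then some
$w\in B_{Cs}$ satisfies
$$\la v,w\ra\ge\frac s{8r}\cdot\la v,z\ra\,.$$
\item If $|v|^2>C\eta(s)$, then some $w$ with $s<|w|\le Cs$ satisfies
$$\la v,w\ra\ge\Big(|v|-\frac{C\eta(s)}{|v|}\Big)\cdot|w|\,.$$
\end{enumerate}
\end{lem}

\begin{proof}
Set $x_0=o$ and $x_{k+1}=T_yx_k$. As long as $x_k\in B_s$, the points
$v$ and $x_{k+1}$ lie in a ball $B_{Ks}$. By Lemma \ref{lem: translation},
all $u$ in this ball satisfy
\begin{equation}\label{eq: step}
\la x_{k+1}-x_k,u\ra\approx\la v,u\ra\,,
\end{equation}
with errors measured at the radius $s$. Take $u=z$ in the first case and
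$u=v$ in the second. If $C$ is big enough, each step raises $\la x_k,u\ra$
by at least $\frac12\la v,u\ra>0$. By \eqref{eq: basic}, there is a first
index $l$ with $|x_l|>s$. We have $x_0,\dots,x_l\in B_{Cs}$.

(1) Put $m=\la v,z\ra$. Then $lm/2\le\la x_l,z\ra\le r|x_l|$. On the
other hand, \eqref{eq: step} gives
$$|x_l|^2=\sum_{k<l}\la x_{k+1}-x_k,\,x_{k+1}+x_k\ra
\le l\cdot\Big(2\max_{k\le l}\la v,x_k\ra+K\eta(s)\Big)\,.$$
So the last bracket is at least $|x_l|m/(2r)\ge sm/(2r)$. For big $C$,
we have $K\eta(s)\le m/4\le sm/(4r)$. Hence some $w=x_k$ is as required.

(2) Using \eqref{eq: step} twice, we get
$$d^2(x_k,x_{k+1})\approx\la v,x_{k+1}-x_k\ra\approx|v|^2\,.$$
Thus, with $\tau=K\eta(s)/|v|^2$,
$$|x_l|\le l\,|v|\,(1+\tau)\quad\text{and}\quad
\la v,x_l\ra\ge l\,|v|^2\,(1-\tau)\,.$$
For big $C$, we have $\tau<1$, and so
$\la v,x_l\ra\ge(1-2\tau)\,|v|\,|x_l|$. Take $w=x_l$.
\end{proof}

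\subsection{The gap}
We now show that a commutator which exceeds the error at one scale grows
linearly at all larger scales.

\begin{prop}\label{prop: gap}
Assume that $\liminf_{r\to\infty}\kappa(r)/r=0$. Then, for all large $r$,
all $y,z\in B_r$ and $j=1,2$,
$$\la p_1q_jp_2y,z\ra\approx0\,.$$
\end{prop}

\begin{proof}
By \eqref{eq: approx}, the sum of the two numbers is
$\approx\la p_2y,p_1z\ra=0$. Since $q_1$ and $q_2$ play symmetric roles,
it suffices to find a universal $M$ with $\la\alpha y,z\ra\le M\eta(r)$.
Let $C$ be the constant of Lemma \ref{lem: orbit}.

\emph{Step 1. There is a universal $M_0$ such that
$|\alpha y|^2\le M_0\,\eta(r)$ for all large $r$ and $y\in B_r$.}

Let $y\in B_r$, and write $v=\alpha y$, $t=|v|/r$ and $e=\eta(r)/r^2$.
Suppose that $t^2>2Ce$. Lemma \ref{lem: orbit}(2), with $s=2r$, provides
a point $w$ with $2r<|w|\le2Cr$. By \eqref{eq: basic} and
\eqref{eq: adjoint},
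$$r\cdot|\alpha^*w|\ge\la\alpha^*w,y\ra\ge
\Big(|v|-\frac{2C\eta(r)}{|v|}\Big)|w|-K\eta(r)\,.$$
Divide by $r|w|$ and use $|v|\le Kr\le K|w|$. For $t':=|\alpha^*w|/|w|$
we obtain $t'\ge t-Ke/t$. Hence, with a universal constant $K_1$,
\begin{equation}\label{eq: loss}
t'^2\ge t^2-K_1e\,.
\end{equation}
The new radius $r'=|w|$ satisfies $e':=\eta(r')/r'^2\le e/2$.

Set $M_0=\max\{4K_1,4C\}$ and suppose that $t^2>M_0e$. We repeat the
construction with $(w,r',\alpha^*)$ in place of $(y,r,\alpha)$, and so on.
This gives radii $r_k$ with $2r_k<r_{k+1}\le2Cr_k$ and numbers $t_k,e_k$
with $e_k\le2^{-k}e$. By \eqref{eq: loss} and induction,
$$t_k^2\ge t^2-2K_1e\ge t^2/2>2Ce_k\,,$$
so the construction never stops. By \eqref{eq: adjoint}, we have
$\kappa(r_k)\ge t_kr_k\ge tr_k/2$. As $\kappa$ is non-decreasing,
$\liminf\kappa(r)/r\ge t/(4C)>0$, contrary to the assumption.

\emph{Step 2.} Fix a universal $\Lambda\ge1$ so big that $L:=C^2\Lambda$
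satisfies $\Lambda^2/100\ge L^{7/4}$. The constant $M$ will be chosen big
in terms of $\Lambda$. Suppose that
$$m:=\la\alpha y,z\ra>M\eta(r)$$
for some $y,z\in B_r$. If $M$ is big enough, then $m$ exceeds any
prescribed universal multiple of $\eta(Lr)$. This justifies the next two
applications of Lemma \ref{lem: orbit}(1) and of \eqref{eq: adjoint}.

With $s=\Lambda r$, the lemma gives $z_1\in B_{C\Lambda r}$ with
$\la\alpha y,z_1\ra\ge\Lambda m/8$. Hence
$\la\alpha^*z_1,y\ra\ge\Lambda m/10$. Apply the lemma again, to
$v=\alpha^*z_1$, the point $y\in B_r$ and $s=C\Lambda r$. We find
$y_1\in B_{Lr}$ with $\la\alpha^*z_1,y_1\ra\ge\Lambda^2m/80$. Therefore,
$$\la\alpha y_1,z_1\ra\ge\Lambda^2m/100\ge L^{7/4}m>M\eta(Lr)\,.$$

So we can iterate, and obtain $y_k,z_k\in B_{L^kr}$ with
$\la\alpha y_k,z_k\ra\ge L^{7k/4}m$. By \eqref{eq: basic},
$$|\alpha y_k|^2\ge L^{3k/2}\,m^2/r^2\,.$$
By Step 1, the left-hand side is at most $M_0L^k\eta(r)$. For big $k$
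this is a contradiction.
\end{proof}

\section{Common refinements}
Fix a large radius $r$. For $u,w\in B_{Kr}$ we write $u\simeq w$ if
$$|\la u-w,z\ra|\le K\eta(s)\quad\text{for all } s\ge r \text{ and } z\in B_s\,.$$
By \eqref{eq: exact} and \eqref{eq: approx}, this relation is preserved by
the maps $p_i$ and $q_j$. Since
$d^2(u,z)-d^2(w,z)=\la u-w,\,u+w-2z\ra$, it implies
\begin{equation}\label{eq: close}
d^2(u,z)\approx d^2(w,z)\ \text{ for } z\in B_{Kr}\,,\qquad d^2(u,w)\approx0\,.
\end{equation}

Set $\pi_{ij}:=p_iq_j$ and $Z_{ij}:=\pi_{ij}(X)$. The next statement says
that the maps $\pi_{ij}$ are independent coordinates which refine both
decompositions.

\begin{prop}\label{prop: refine}
Assume that $\liminf_{r\to\infty}\kappa(r)/r=0$, and let $r$ be large.
\begin{enumerate}
\item For $x\in B_r$, we have $p_iq_jx\simeq q_jp_ix$.
\item If $x,y\in B_r$, $x\sim x'$ and $y\sim y'$, then
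\begin{align*}
d^2(p_ix,p_iy)&\approx d^2(\pi_{i1}x,\pi_{i1}y)+d^2(\pi_{i2}x,\pi_{i2}y)\,,\\
d^2(q'_jx',q'_jy')&\approx d^2(\pi_{1j}x,\pi_{1j}y)+d^2(\pi_{2j}x,\pi_{2j}y)\,.
\end{align*}
\item For any four points $x_{ij}\in B_r$, there is $x\in B_{Kr}$ with
$\pi_{ij}x\simeq\pi_{ij}x_{ij}$ for all $i,j$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Let $s\ge r$ and $z\in B_s$, and measure errors at the radius $s$. By
Proposition \ref{prop: gap} and \eqref{eq: approx}, all scalar products of
the form $\la p_kq_jp_i\,\cdot\,,\cdot\ra$ with $k\neq i$ are $\approx0$.
Hence
\begin{align*}
\la q_jp_ix,z\ra&=\sum_k\la p_kq_jp_ix,z\ra\approx\la p_iq_jp_ix,z\ra
\approx\la x,p_iq_jp_iz\ra\\
&\approx\sum_k\la x,p_kq_jp_iz\ra=\la x,q_jp_iz\ra\approx\la p_iq_jx,z\ra\,.
\end{align*}

(2) By \eqref{eq: approx2}, we have
$d^2(p_ix,p_iy)\approx\sum_jd^2(q_jp_ix,q_jp_iy)$. Now the first formula
follows from (1) and \eqref{eq: close}. The second one follows from
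\eqref{eq: approx2} and $d^2(q_jx,q_jy)=\sum_id^2(p_iq_jx,p_iq_jy)$.

(3) Set $u_i=x_{i1}*x_{i2}$ and $x=u_1\diamond u_2$. By (1) and
\eqref{eq: approx2},
$$p_iq_jx\simeq q_jp_ix=q_jp_iu_i\simeq p_iq_ju_i\simeq p_iq_jx_{ij}\,.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: main}]
The two cases exclude each other. Take $\eta(r)=4\eps r+\eps^2$. For
positive $r\ge\eps$, the radius $10r$ is large and
$\eta(10r)\le41\eps r$. If $\liminf\kappa(r)/r=0$, then (1) follows from
Proposition \ref{prop: refine} and \eqref{eq: close}.

Otherwise, consider any asymptotic cone of $X$. It is complete, and the
$\eps$-isometry identifies it isometrically with the corresponding cone
of $X'$. The maps $p_i$ and $q_j$ converge to the projections of two
exact product decompositions of the cone. As $\kappa$ grows linearly,
some $p_i$ and $q_j$ do not commute in the limit. But in a complete space
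without splitting lines, all projections onto factor fibers through a
given point commute, \cite[Theorem E and Section 5]{Lyt}. So the cone
contains a splitting line.
\end{proof}

For bounded spaces, let $\Delta(X,X')$ be the infimum of all $\delta$ such
that some relation between $X$ and $X'$ has constant error $\delta$. If
both diameters are at most $D$, then
\begin{equation}\label{eq: compare}
4\,d_{GH}(X,X')^2\le\Delta(X,X')\le4D\cdot d_{GH}(X,X')\,.
\end{equation}

\begin{cor}\label{cor: bounded}
If the spaces are bounded and
$\Delta(Y_1\times Y_2,Y_1'\times Y_2')<\delta$, then there are bounded
spaces $Z_{ij}$ with
$$\Delta(Y_i,Z_{i1}\times Z_{i2})\le K\delta\quad\text{and}\quad
\Delta(Y_j',Z_{1j}\times Z_{2j})\le K\delta\,.$$
\end{cor}

\begin{proof}
Apply Proposition \ref{prop: refine} with $\eta=\delta$ and a large $r$
such that $X=B_r$. Relate the $Y_i$-coordinate of each $x\in X$ to all
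$(z_1,z_2)\in Z_{i1}\times Z_{i2}$ with $\pi_{ij}x\simeq z_j$ for
$j=1,2$, where $\simeq$ carries the constant from part (3). By part (3),
this relation involves all points. By part (2) and \eqref{eq: close}, its
error is at most $K\delta$. Similarly, for $x\sim x'$, relate the
$Y_j'$-coordinate of $x'$ to all $(z_1,z_2)\in Z_{1j}\times Z_{2j}$ with
$\pi_{ij}x\simeq z_i$ for $i=1,2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: refine}]
In the first case, the $\eps$-isometry has constant error $2\eps D$. The
proof of Corollary \ref{cor: bounded} and \eqref{eq: compare} give the
claim.

In the second case, Theorem \ref{thm: main} shows that Proposition
\ref{prop: refine} applies with $\eta(r)=4\eps r+\eps^2$. Let $u\simeq w$
at some radius. Let $z$ be the point at distance $s$ from $u$ on a ray
from $u$ through $w$. Then $\la w-u,z\ra/s\to d(u,w)$ as $s\to\infty$.
Hence $d(u,w)\le K\eps$, whatever the radius.

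Thus parts (1) and (3) of Proposition \ref{prop: refine} hold on all of
$X$, with $\simeq$ meaning distance at most $K\eps$. Moreover,
$|d(q_jx,q_jy)-d(q_j'x',q_j'y')|\le3\eps$ whenever $x\sim x'$ and
$y\sim y'$. So the proof of part (2) shows that, in both formulas, the
square roots of the two sides differ by at most $K\eps$. The relations
from the proof of Corollary \ref{cor: bounded}, with the new meaning of
$\simeq$, are therefore $K\eps$-isometries.
\end{proof}

\section{Cancellation and roots}
All spaces in this section are bounded. The function $\Delta$ satisfies
the triangle inequality and is subadditive under products. The function
$\sigma(Y):=\diam(Y)^2$ is additive under products, and
\begin{equation}\label{eq: size}
|\sigma(Y)-\sigma(Y')|\le\Delta(Y,Y')\le\max\{\sigma(Y),\sigma(Y')\}\,.
\end{equation}

\subsection{Cancellation}
The number
$$\la x-y,z-w\ra=\tfrac12\big(d^2(x,w)+d^2(y,z)-d^2(x,z)-d^2(y,w)\big)$$
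does not depend on the base point. We set
$$\rho(x,y):=\sup_{z,w}\,\la x-y,z-w\ra\,;$$
compare the oscillation norm in \cite[Section 4]{Lyt}. This is a metric
bounded by $\sigma$. On a product, it is the sum of the corresponding
metrics of the factors. A relation with constant error $\delta$ changes
it by at most $2\delta$. Since
$d^2(y,z)-d^2(x,z)\le2\la x-y,z-y\ra$, we also have
\begin{equation}\label{eq: rho}
|d^2(x,z)-d^2(y,z)|\le2\rho(x,y)\,.
\end{equation}

\begin{prop}\label{prop: cancel}
We have $\Delta(Y,Y')\le9\,\Delta(Y\times Z,Y'\times Z)$.
\end{prop}

\begin{proof}
Let $\sim$ be a relation with constant error $\delta$ between the two
products. A \emph{chain} of length $N$ is a sequence
$(y_k,y_k')_{1\le k\le N}$ in $Y\times Y'$ for which there are
$z_0,\dots,z_N\in Z$ with
$$(y_k,z_{k-1})\sim(y_k',z_k)\quad\text{for } 1\le k\le N\,.$$
Fix $N$, put $\theta=\sigma(Z)/N$, and denote averages by $\av$. Given two
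chains $(y_k,y_k')$ and $(w_k,w_k')$ of length $N$, we compare them at each
step and sum over $k$. The contributions of $Z$ telescope, and so
\begin{align}
\big|\av_k d^2(y_k,w_k)-\av_k d^2(y_k',w_k')\big|&\le\delta+\theta\,,\label{eq: av1}\\
\big|\av_k\rho(y_k,w_k)-\av_k\rho(y_k',w_k')\big|&\le2\delta+\theta\,.\label{eq: av2}
\end{align}
We call $y\in Y$ and $y'\in Y'$ \emph{partners} if some chain of length $N$
satisfies
$$\av_k\big(\rho(y,y_k)+\rho(y',y_k')\big)\le2\delta+\theta\,.$$

Every $y\in Y$ has a partner. Indeed, starting from any $z_0$, we can
build a chain of length $2N$ with $y_k=y$ for all $k$. For $0\le j<N$,
apply \eqref{eq: av2} to its first $N$ terms and their shift by $j$. This
gives $\av_k\rho(y_k',y_{k+j}')\le2\delta+\theta$. Averaging over $j$, we
find some $k\le N$ with
$$\av_j\rho(y_k',y_{k+j}')\le2\delta+\theta\,.$$
The subchain of length $N$ starting at $k$ shows that $y_k'$ is a partner
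of $y$. Building chains backwards from $z_{2N}$, we see in the same way
that every $y'\in Y'$ has a partner.

Let $y,y'$ and $w,w'$ be two pairs of partners. Applying \eqref{eq: rho} and
\eqref{eq: av1} to the corresponding chains, we obtain
$$|d^2(y,w)-d^2(y',w')|\le\delta+\theta+4(2\delta+\theta)=9\delta+5\theta\,.$$
It remains to let $N\to\infty$.
\end{proof}

\subsection{Roots}
We split off a common factor of definite size and cancel it.

\begin{lem}\label{lem: shrink}
For each $n\ge2$ there is $L\ge2$ with the following property. If
$\Delta(Y^n,Y'^{\,n})<\delta$, then there are spaces $W,W'$ with
\begin{gather*}
\Delta(W^n,W'^{\,n})<L\delta\,,\qquad
\Delta(Y,Y')\le\Delta(W,W')+L\delta\,,\\
\sigma(W)\le(1-\tfrac1n)\,\sigma(Y)+L\delta\,.
\end{gather*}
\end{lem}

\begin{proof}
Call two spaces \emph{close} if their $\Delta$-distance is at most
$\delta$ times a constant depending only on $n$. We claim the following
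for $k\le n$. If $A\times F$ is close to $Y'^{\,k}$, then $A$ is close to a
product $Z_1\times\dots\times Z_k$, where each $Z_j$ is a factor of a space
close to $Y'$.

This is clear for $k=1$. For $k>1$, apply Corollary \ref{cor: bounded} to
$A\times F$ and $Y'\times Y'^{\,k-1}$. The spaces $A$, $Y'$ and
$Y'^{\,k-1}$ are then close to $Z_{11}\times Z_{12}$,
$Z_{11}\times Z_{21}$ and $Z_{12}\times Z_{22}$, respectively. The claim
follows by induction, applied to $Z_{12}$.

Take $k=n$, $A=Y$ and $F=Y^{n-1}$. Let $Z$ be a space $Z_j$ of maximal
diameter and $W$ the product of the others. Then $Y$ is close to
$W\times Z$, and $Y'$ is close to some $W'\times Z$. This gives the second
inequality. The third one follows from \eqref{eq: size}. Finally,
$W^n\times Z^n$ is close to $W'^{\,n}\times Z^n$, and the first inequality
follows from Proposition \ref{prop: cancel}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: ulam}]
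Part (1) follows from Proposition \ref{prop: cancel} and
\eqref{eq: compare}.

For (2), let $n\ge2$ and $\Delta(Y^n,Y'^{\,n})<\delta\le1$. Applying Lemma
\ref{lem: shrink} $k$ times, we get spaces $W,W'$ with
\begin{gather*}
\Delta(W^n,W'^{\,n})<L^k\delta\,,\qquad
\Delta(Y,Y')\le\Delta(W,W')+2L^k\delta\,,\\
\sigma(W)\le(1-\tfrac1n)^k+2L^k\delta\,.
\end{gather*}
By \eqref{eq: size}, we have $\sigma(W')\le\sigma(W)+L^k\delta$, and hence
$$\Delta(Y,Y')\le(1-\tfrac1n)^k+5L^k\delta\,.$$
Choose $k\ge0$ with $L^k\le\delta^{-1/2}<L^{k+1}$, and set
$$\gamma:=\frac{\log(n/(n-1))}{2\log L}\le\frac12\,.$$
Then $\Delta(Y,Y')\le7\delta^{\gamma}$. Since $\Delta(Y,Y')\le1$ in any
case, we conclude that
$\Delta(Y,Y')\le7\,\Delta(Y^n,Y'^{\,n})^{\gamma}$. By \eqref{eq: compare},
part (2) holds with $\gamma_n=\gamma/2$.
\end{proof}

\section{Hilbert space factor}
We use two known results. If a complete space is the product of a Hilbert
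space and a space without splitting lines, then the Hilbert fiber through
any point is the union of all splitting lines through that point,
\cite[Theorem 1.1]{FLS}. Any $\eps$-isometry between Hilbert spaces is
within $K\eps$ of a surjective affine isometry, \cite{HU}, \cite{SV}.

\begin{proof}[Proof of Theorem \ref{thm: hilbert}]
Let $x=(h,y)$ and $\bar x=(h,\bar y)$ be related to $x'=(h',y')$ and
$\bar x'=(\bar h',\bar y')$. We claim that $|h'-\bar h'|\le2\eps$.

Assume that $h'\ne\bar h'$, and let $u$ be the unit vector in the
direction of $\bar h'-h'$. Let $r_k$ be the given scales; all limits are
taken along the given ultrafilter. Set $w_k'=(h'+r_ku,y')$ and choose
$w_k=(h_k,y_k)\sim w_k'$. Asymptotic cones of Hilbert spaces are Hilbert
spaces. So, by the first result above, the induced isometry of the cones
preserves the Hilbert fibers. This means that $d(y_k,y)=o(r_k)$. Hence
$$d^2(w_k,x)-d^2(w_k,\bar x)=d^2(y_k,y)-d^2(y_k,\bar y)=o(r_k)\,.$$
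Therefore $d(w_k,x)-d(w_k,\bar x)\to0$. On the other hand,
$$d(w_k',x')-d(w_k',\bar x')\to|h'-\bar h'|\,.$$
These two differences agree up to $2\eps$, which proves the claim. The
same holds with the two products exchanged.

Relate $h\in H$ to $h'\in H'$ if $(h,y)\sim(h',y')$ for some $y,y'$. Let
$\tilde h$ be related to $\tilde h'$ as well. Comparing with a point
related to $(\tilde h,y)$ and using the claim, we get
$|h'-\tilde h'|\le|h-\tilde h|+3\eps$. By symmetry, the relation is a
$3\eps$-isometry. The second result above provides $U$.

Finally, fix related points $h_0,h_0'$. Relate $y\in Y$ to $y'\in Y'$ if
$(h,y)\sim(h',y')$ for some $h,h'$ with $|h-h_0|\le2\eps$ and
$|h'-h_0'|\le2\eps$. By the claim, this involves all points of $Y$ and
$Y'$. It changes distances by at most $5\eps$.
\end{proof}

\section{Examples}
\subsection{The square root in Theorem \ref{thm: main}}\label{sub: heis}
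Let $G=\mathbb C\times\R$ be the Heisenberg group with the Kor\'anyi metric,
$$d^4\big((z,t),(z',t')\big)=|z-z'|^4+\big(t-t'+2\,\mathrm{Im}(z\overline{z'})\big)^2\,.$$
On $X=X'=[0,\infty)\times G$, consider the bijection
$$f(s,z,t)=(s,z,t+\eps s)\,.$$
The squared metric of $G$ is $1$-Lipschitz as a function of $t-t'$. So $f$
changes $d^2$ by at most $\eps|s-s'|\le\eps d$, and its graph is an
$\eps$-isometry.

Let $o=o'$ be the origin. Since $f$ and $f^{-1}$ move points of $B_r$ by at
most $\sqrt{\eps r}$, we are in the first case of Theorem \ref{thm: main}.
For $x=(r,0,0)$, we have $p_1q_1x=x$ and $q_1p_1x=(r,0,-\eps r)$. Thus
$\kappa(r)\ge\sqrt{\eps r}$ for all $r$. A related square root phenomenon
in products with the Heisenberg group appears in \cite{BLD}.

\subsection{The exponent in cancellation}\label{sub: chain}
Let $P_k$ consist of two points at distance $(1+k/N)/\sqrt N$. Set
$$Y=P_0\,,\qquad Y'=P_N\,,\qquad Z=P_1\times\dots\times P_{N-1}\,.$$
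The products $Y\times Z$ and $Y'\times Z$ have diameter at most $2$.
Matching each $P_k$ with $P_{k+1}$ defines a $\frac1N$-isometry between
them. However, $d_{GH}(Y,Y')=1/(2\sqrt N)$.

\subsection{Many factors}\label{sub: many}
This example is modelled on the twisted sums of Kalton and Peck
\cite{KP}. For $N\ge2$, let $Z=(\Z/N\Z)\times(\R/2\Z)$ be the union of $N$
circles of diameter $1$, where points on different circles have distance
$1$. This compact space is irreducible. Indeed, in a non-trivial product
decomposition all fibers would have diameter less than $1$, and this would
force $Z$ into a single circle.

Let $X$ be the product $Z^N$, rescaled to diameter $1$. For a point
$x=(a_i,t_i)_{i\le N}$, let $\mu_x(a)$ be the proportion of indices $i$ with
$a_i=a$. Define a bijection of $X$ by
$$f(x):=\Big(a_i,\ t_i+\frac{\log\mu_x(a_i)}{\log N}\Big)_{i\le N}\,.$$
The distance between the $i$-th coordinates of $x$ and $y$ changes only if
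they lie on the same circle. Since
$\min\{u,w\}\,|\log u-\log w|\le|u-w|$, the map $f$ changes $d^2(x,y)$ by
at most
$$\frac2{\log N}\sum_a|\mu_x(a)-\mu_y(a)|\le\frac4{\log N}\,.$$
So its graph is an $\eps$-isometry with $\eps=2/\sqrt{\log N}$.

Let $g(x)_i=g_i(x_{\tau(i)})$, with a permutation $\tau$ and arbitrary maps
$g_i:Z\to Z$. Suppose that $d(fx,gx)\le\lambda$ for all $x$. For
$a\in\Z/N\Z$, the map $f$ fixes the point $(a,0)_{i\le N}$ and sends
$(a+i,0)_{i\le N}$ to $(a+i,1)_{i\le N}$. Put $u_{i,a}=(a+\tau(i),0)$.
Averaging over $i$ and $a$, we get
$$\av_{i,a}d^2\big(g_i(u_{i,a}),u_{i,a}\big)\le\lambda^2\,,\qquad
\av_{i,a}d^2\big(g_i(u_{i,a}),(a+i,1)\big)\le\lambda^2\,.$$
The points $u_{i,a}$ and $(a+i,1)$ always have distance $1$. By the
triangle inequality, $\lambda\ge\frac12$.

\begin{thebibliography}{KKL98}

\bibitem[BLD13]{BLD}
E.~Breuillard and E.~Le Donne,
\emph{On the rate of convergence to the asymptotic cone for nilpotent groups and subFinsler geometry},
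Proc. Natl. Acad. Sci. USA \textbf{110} (2013), 19220--19226.

\bibitem[dR52]{rham}
G.~de Rham,
\emph{Sur la r\'eductibilit\'e d'un espace de Riemann},
Comment. Math. Helv. \textbf{26} (1952), 328--344.

\bibitem[FL08]{FL}
T.~Foertsch and A.~Lytchak,
\emph{The de Rham decomposition theorem for metric spaces},
Geom. Funct. Anal. \textbf{18} (2008), 120--143.

\bibitem[FLS25]{FLS}
T.~Foertsch, A.~Lytchak and E.~Soultanis,
\emph{Hilbert space factor of metric spaces},
arXiv:2503.00864.

\bibitem[Fou71]{four}
G.~Fournier,
\emph{On a problem of S.~Ulam},
Proc. Amer. Math. Soc. \textbf{29} (1971), 622.

\bibitem[HU45]{HU}
D.~H. Hyers and S.~M. Ulam,
\emph{On approximate isometries},
Bull. Amer. Math. Soc. \textbf{51} (1945), 288--292.

\bibitem[Ish26]{Ish}
Y.~Ishiki,
\emph{Cancellation and uniqueness of finite roots for products of compact metric spaces},
arXiv:2612.05613.

\bibitem[KKL98]{KKL}
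M.~Kapovich, B.~Kleiner and B.~Leeb,
\emph{Quasi-isometries and the de Rham decomposition},
Topology \textbf{37} (1998), 1193--1211.

\bibitem[KP79]{KP}
N.~J. Kalton and N.~T. Peck,
\emph{Twisted sums of sequence spaces and the three space problem},
Trans. Amer. Math. Soc. \textbf{255} (1979), 1--30.

\bibitem[Lyt26]{Lyt}
A.~Lytchak,
\emph{A question of Ulam and a theorem of de Rham},
arXiv:2610.00200.

\bibitem[R{\aa}d52]{Rad}
H.~R{\aa}dstr\"om,
\emph{An embedding theorem for spaces of convex sets},
Proc. Amer. Math. Soc. \textbf{3} (1952), 165--169.

\bibitem[Sch38]{Sch}
I.~J. Schoenberg,
\emph{Metric spaces and positive definite functions},
Trans. Amer. Math. Soc. \textbf{44} (1938), 522--536.

\bibitem[\v{S}V03]{SV}
P.~\v{S}emrl and J.~V\"ais\"al\"a,
\emph{Nonsurjective nearisometries of Banach spaces},
J. Funct. Anal. \textbf{198} (2003), 268--278.

\bibitem[Ula60]{Ulam}
S.~M. Ulam,
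\emph{A collection of mathematical problems},
Interscience, New York--London, 1960.

\end{thebibliography}

\end{document}
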